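\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Extension Problem}
\theoremstyle{definition}
\newtheorem{npar}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\G}{\varGamma}
\newcommand{\La}{\varLambda}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title{Cartan connections on proper groupoids\\
with orbits of dimension at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
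\maketitle

\begin{abstract}
We solve the problem of extending a Cartan (i.e.\ multiplicative) connection
across the orbits of dimension at most two of an arbitrary proper Lie groupoid.
There are two cohomological obstructions, and we compute all the homotopy groups
of the space of solutions. The previous solution required the source fibers to be
compact and connected, with finite fundamental groups. When the source fibers are
merely connected, we show that multiplicativity imposes no condition: a
multiplicative extension exists as soon as a non-degenerate one does, and the two
kinds of unital extensions form weakly homotopy equivalent spaces. This is false
for orbits of any dimension greater than two, even on compact regular groupoids.
\end{abstract}

\tableofcontents

\section*{Introduction}

We open with an example. View the tangent bundle of the round two-sphere as a
complex line bundle, let $\SO(TS^2)\tto S^2$ be the groupoid of orientation
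preserving isometries between its fibers, and let $\varSigma$ be the product of
this groupoid with the circle group $\T\subset\mathbb C$. For each integer $n$ the
formula
\[
 \alpha_n(A,z)=z^nA
\]
defines a representation of $\varSigma$ on $TS^2$, which is the effect of a
multiplicative connection. The automorphism $\kappa(A,z)=(zA,z)$ satisfies
$\alpha_n\circ\kappa=\alpha_{n+1}$. Its mapping torus is a compact Lie groupoid
which has multiplicative connections around every orbit, but none globally
(Example~\ref{ex:torus}). The reason has little to do with multiplicativity. The
$\alpha_n$ are not homotopic to one another even as bundle isomorphisms, and the
arrow manifold of the mapping torus carries no distribution that is complementary
to both the source fibers and the target fibers. A distribution of this kind is
called a \emph{non-degenerate connection}. We shall see that on a source connected
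proper groupoid with orbits of dimension at most two, the lack of such a
distribution is the only thing that can go wrong.

For a Lie groupoid $\G\tto M$, let $M_q$ and $M_{\le q}$ be the unions of the
orbits of dimension $q$ and of dimension at most $q$. Our subject is the following
form of a problem posed by Trentinaglia \cite{Tre14,Tre15}.

\begin{problem}
Let $\G\tto M$ be a proper Lie groupoid, $C\subset M$ a closed invariant set, and
$\varPhi$ a multiplicative connection defined around $C$. Decide whether some
multiplicative connection defined around $C\cup M_{\le q}$ coincides with
$\varPhi$ around $C$, and describe the space of all such connections.
\end{problem}

\noindent
The best answer known to us is \cite[Theorem~6.2]{Tre15}, where $\G$ is assumed to
be source proper. The problem is then solvable for $q=0$, and also for $q=1$ if
$\G$ is source connected. If moreover the source fibers have finite fundamental
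groups, it is solvable for $q=2$ exactly when four conditions on homotopy groups
hold along every two-dimensional orbit. These hypotheses force such an orbit to be
a sphere or a projective plane. The later paper \cite{Tre22} develops the
reduction of the problem to regular groupoids. Recent applications of Cartan
connections, such as \cite{AMS}, take the connection as given.

Our first result removes all three hypotheses. It is stated in terms of the
cohomology $H^*(\G,M;-)$ of the nerve of $\G$ relative to $M$
(Theorems~\ref{thm:one}, \ref{thm:two} and~\ref{thm:homotopy}).

\begin{quote}\itshape
Let $\G$ be any proper Lie groupoid. For $q=0$ the problem is always solvable. For
$q=1$ or $2$ a class $o_1$ of degree two, with coefficients modulo $2$, obstructs
the existence of a suitable action $w$ of $\G$ on the orientations of $M$. For
$q=1$ there is no other obstruction. For $q=2$, a solution inducing $w$ exists if
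and only if a class $o_2(w)\in H^3(\G,M;\Z_w)$ vanishes. The space of these
solutions then has $\pi_0\cong H^2(\G,M;\Z_w)$, $\pi_1\cong H^1(\G,M;\Z_w)$, and
no higher homotopy groups.
\end{quote}

\noindent
With connected source fibers the answer needs no cohomology
(Theorem~\ref{thm:hprinciple}).

\begin{quote}\itshape
Let $\G$ be proper and source connected. Then $\varPhi$ extends to a
multiplicative connection around $C\cup M_{\le2}$ if and only if it extends to a
non-degenerate one. The inclusion of the multiplicative extensions into the unital
non-degenerate extensions is a weak homotopy equivalence.
\end{quote}

\noindent
For instance, a proper source connected regular groupoid of rank two, with
longitudinal bundle $\La$, has a Cartan connection if and only if
$s^*\La\cong t^*\La$. In the source proper case the problem becomes that of
finding a section of a covering space (Theorem~\ref{thm:cover}), and the results
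of \cite[\S6]{Tre15} quoted above follow at once.

One would like these statements to hold for every $q$. They do not, and two is the
exact limit (Theorem~\ref{thm:sharp}). In each rank $q\ge3$ there is a compact,
source connected, regular groupoid with non-degenerate connections and no
multiplicative one. There is also a proper regular groupoid without multiplicative
connections whose longitudinal bundle extends over the classifying space. We do
not offer a substitute criterion for orbits of dimension three or more.

Several ingredients are borrowed. Connections are treated as sections of the jet
groupoid, as in \cite{Bla}. The averaging of jets, the passage to longitudinal
representations and the local extension theorem~\ref{thm:local} are due to
Trentinaglia \cite{Tre14,Tre15,Tre22}. The cohomological tools are those of
\cite{BX,Cra,Lac,Tu}. That equivariant bundles with structure group such as
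$\mathrm O(2)$ are classified by the Borel construction is a theorem of Lashof, May
and Segal \cite{LMS} (for abelian groups) and of Rezk \cite{Rez};
Corollary~\ref{cor:regular} is a groupoid counterpart of it.
Lemma~\ref{lem:straight} is modeled on the fact that a based map from a compact
connected group to the circle is homotopic to a homomorphism \cite{Sch}.

Manifolds are smooth, Hausdorff and second countable. Throughout, $\G\tto M$ is a
proper Lie groupoid, with source fibers $\G^x$, target fibers $\G_x$ and orbits
$O_x$. We write $\La_x=T_xO_x$, and $\G^{(p)}$ for the manifold of strings of $p$
composable arrows. The sets $M_{\le q}$ are closed, and each $M_q$ is an invariant
submanifold, whose components may have different dimensions \cite[\S2]{Tre22}. Over
$M_q$ the spaces $\La_x$ form a vector bundle $\La$.

\section{Jets and averaging}

\begin{npar}
A \emph{jet} at an arrow $g:x\to y$ is a linear map $j:T_xM\to T_g\G$ with
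$ds\circ j=\id$. The jets at $g$ form an affine space $J_g$. The \emph{effect} of
$j$ is $\lambda(j)=dt\circ j$. Jets at composable arrows are multiplied by the rule
\[
 (j'j)(v)=j'(\lambda(j)v)\cdot j(v),
\]
the dot being the multiplication of $T\G$. This product is associative and affine
in each factor. Its units, written $1$, are the differentials of the unit map.

The effect of $j$ carries $\La_x$ into $\La_y$. The induced isomorphism $\nu(g)$
between the normal spaces to the orbit does not depend on $j$; it is the
\emph{normal representation}. The restriction $\ell(j):\La_x\to\La_y$ is the
\emph{longitudinal effect}. Thus $j$ is invertible if and only if $\ell(j)$ is. The
affine map $\ell:J_g\to\Hom(\La_x,\La_y)$ is onto, because $dt$ maps $\ker ds$ onto
$\La$.

A \emph{connection} is a smooth choice of jets $\eta_g\in J_g$. It is
\emph{non-degenerate} if every $\eta_g$ is invertible, \emph{unital} if
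$\eta_{1_x}=1$, and \emph{multiplicative} if it is unital and
$\eta_{gh}=\eta_g\eta_h$. A \emph{gauge transformation} is a smooth choice of
invertible jets $b_x\in J_{1_x}$. It acts by
$(b\cdot\eta)_g=b_{tg}\eta_gb_{sg}^{-1}$, and this action preserves
multiplicativity. We call $b$ \emph{small} if $(1-\tau)1+\tau b$ is invertible for
all $\tau\in[0,1]$.
\end{npar}

\begin{npar}\label{par:germs}
Let $D\subset M$ be closed and invariant. A property of arrows, or of strings of
arrows, holds \emph{near $D$} if it holds on $\G|U$ for some open $U\supset D$. We
do not require $U$ to be invariant. By Lemma~\ref{lem:full}, this is the same as
holding on a neighborhood of $\G^{(p)}|D$ in $\G^{(p)}$, and we use this without
further comment. In particular, multiplicative connections which are given near two
closed invariant sets, and agree near their intersection, glue to one near their
union.

Fix a normalized Haar system with proper support \cite{Cra}. This is a smooth left
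invariant family of probability measures $dk$ on the target fibers, concentrated on
$s^{-1}(P)$ for a closed set $P$ such that $t:s^{-1}(P)\to M$ is proper. If
$U\supset D$ is open, then $U\smallsetminus t(s^{-1}(P\smallsetminus U))$ is an
open neighborhood of $D$ over which the measures are concentrated on $\G|U$. Hence
\emph{an average near $D$ depends only on the integrand near $D$}.
\end{npar}

\begin{npar}\label{par:step}
A \emph{step} is a pair $D\subset E$ of closed invariant sets such that
$Z=E\smallsetminus D$ is an open subset of some $M_q$. We need two remarks about
steps.

(a) Every smooth section of $\Hom(s^*\La,t^*\La)$ over $\G|Z$ that vanishes near
$D$ has the form $dt\circ\beta|\La$, for a smooth section $\beta$ of
$\Hom(s^*TM,\ker ds)$ over $\G$ that vanishes near $D$. Indeed, one lifts along a
surjection of vector bundles and then extends from the submanifold $\G|Z$, which is
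closed in $\G|(M\smallsetminus D)$. The same holds for sections defined only along
the units.

(b) If $\varPsi$ is a multiplicative connection near $D$, then $\La|Z$ has a metric
which is preserved by $\ell(\varPsi)$ near $D$. We call such a metric
\emph{adapted} to $\varPsi$. To obtain one, average a Riemannian metric on $M$ near
$D$ by means of $\lambda(\varPsi)$, and patch the result with the original metric.
\end{npar}

\begin{npar}
Let $D\subset E$ be closed invariant sets, and let $A$ be a bundle of abelian Lie
groups over $Y=E\smallsetminus D$ on which $\G|Y$ acts. We assume that $A$ is
discrete (a covering space) or that $(D,E)$ is a step. A $p$-cochain assigns an
element of $A_{tg_1}$ to each string $(g_1,\dots,g_p)$ in $\G|Y$. Let
$\mathcal A_p$ be the sheaf of smooth $p$-cochains (continuous ones, if $A$ is
discrete), \emph{extended by zero} from $\G^{(p)}|Y$ to $\G^{(p)}$. Its global
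sections are the cochains that vanish near $D$.

The Godement resolutions $(\mathcal G^r\mathcal A_p,d)$ and the simplicial
coboundary $\delta$ give a double complex $\mathcal G^r\mathcal A_p(\G^{(p)})$. We
write $H^*(\G;A)$ for its total cohomology, and $H^*(\G,M;A)$ for that of the
subcomplex $p\ge1$. For discrete $A$ these are cohomology groups of the classifying
space $B\G$ and of the pair $(B\G,M)$. Short exact sequences of coefficients give
long exact sequences. We have $H^0(\G,M;A)=0$, and $H^1(\G,M;A)$ is the group of
$1$-cocycles that vanish near $D$.
\end{npar}

The next lemma is a relative form of the usual classification of abelian extensions
\cite{Lac,Tu}. It is proved in \ref{par:class}.

\begin{lem}\label{lem:class}
Let $\hat\G\to\G|Y$ be a groupoid extension with kernel $A$ that has local
sections, and let $\sigma$ be a splitting of it given near $D$. There is a class in
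$H^2(\G,M;A)$, natural under isomorphisms of $(\hat\G,\sigma)$, which vanishes if
and only if some splitting over $Y$ agrees with $\sigma$ near $D$. These splittings
then form a torsor under $H^1(\G,M;A)$.
\end{lem}

\begin{lem}\label{lem:vanish}
Let $(D,E)$ be a step and $A$ a representation of $\G|Z$. For $p\ge2$, every
$p$-cocycle $u$ that vanishes near $D$ equals $\delta v$ for some $v$ that vanishes
near $D$. Moreover $H^p(\G,M;A)=0$.
\end{lem}

\begin{proof}
As in \cite{Cra}, take
$v(g_1,\dots,g_{p-1})=(-1)^p\int u(g_1,\dots,g_{p-1},k)\,dk$. It vanishes near $D$
by \ref{par:germs}. The sheaves $\mathcal A_p$ are modules over the smooth
functions, hence acyclic, so their global sections compute the cohomology.
\end{proof}

A connection on $\G$ \emph{induces} one on $\G|Z$ for any invariant submanifold
$Z$, by restriction of its jets to $TZ$. We shall use the following theorem.

\begin{thm}[Trentinaglia {\cite[Theorem~1.8]{Tre14}, \cite[Theorem~2.3]{Tre22}}]
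\label{thm:local}
Let $D$ be a closed invariant subset and $Z$ an invariant submanifold of the base
of a proper Lie groupoid $\G$. Let $U\supset D$ be open. Let $\varPsi$ and
$\varTheta$ be multiplicative connections on $\G|U$ and on $\G|Z$ which induce the
same connection on $\G|(U\cap Z)$. Then over some open neighborhood of $D\cup Z$
there is a multiplicative connection that induces $\varTheta$ along $Z$ and agrees
with $\varPsi$ near $D$.
\end{thm}

\begin{lem}\label{lem:lift}
Let $(D,E)$ be a step and $\varPsi$ a multiplicative connection near $D$. Let
$\alpha$ be a representation of $\G|Z$ on $\La$ that agrees with $\ell(\varPsi)$
near $D$. Then there is a multiplicative connection $\varXi$ near $E$ such that
$\varXi=\varPsi$ near $D$ and $\ell(\varXi)=\alpha$ over $Z$.
\end{lem}

\begin{proof}
Consider the pairs $(g,L)$, where $g\in\G|Z$ and $L:T_{sg}Z\to T_{tg}Z$ is a linear
map inducing $\alpha(g)$ on $\La$ and $\nu(g)$ on $TZ/\La$. They form an extension
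of $\G|Z$ by the vector bundle $\Hom(TZ/\La,\La)$, which the effect of $\varPsi$
splits near $D$. By Lemmas~\ref{lem:class} and~\ref{lem:vanish} there is a
splitting $\rho$ over $Z$ that agrees with this one near $D$.

Next consider the jets of $\G|Z$ whose effect is given by $\rho$. They exist at
every arrow, since $\rho(g)$ differs from the effect of any jet by a map into
$\La$. They form an extension of $\G|Z$ by the vector bundle
$\Hom(TZ,\mathfrak g)$, where $\mathfrak g$ is the bundle of isotropy Lie algebras.
This extension too is split near $D$ by $\varPsi$. The same two lemmas give a
multiplicative connection $\varTheta$ on $\G|Z$, with effect $\rho$, which near $D$
is induced by $\varPsi$. Now apply Theorem~\ref{thm:local}.
\end{proof}

\begin{lem}\label{lem:conj}
Let $D$ and $K$ be closed invariant sets. Let $\varPsi,\varPsi'$ be multiplicative
connections near $D$ that agree near $D\cap K$. Suppose that for every $k\in\G|D$
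the map $\ell(\varPsi'_k)$ is a positive multiple of $\ell(\varPsi_k)$. Then there
is a small gauge transformation $b$ on $M$ such that $b=1$ near $K$ and
$\varPsi'=b\cdot\varPsi$ near $D$.
\end{lem}

\begin{proof}
For $x$ near $D$ put
\[
 b^0_x=\int_{\G_x}\varPsi'_k\varPsi_k^{-1}\,dk\in J_{1_x}.
\]
The product of jets is affine in each factor, so for $g:x\to y$ near $D$ we have
\[
 \varPsi'_gb^0_x=\int_{\G_x}\varPsi'_{gk}\varPsi_{gk}^{-1}\varPsi_g\,dk
 =b^0_y\varPsi_g .
\]
For $x\in D$ the operator $\ell(b^0_x)$ is a positive scalar. Hence $b^0$ is small
on an open set $W\supset D$. Also $b^0=1$ on an open set $W_1\supset D\cap K$.
Choose $\chi:M\to[0,1]$ equal to $1$ near $D$, with support in $W$ and disjoint
from the closed set $K\smallsetminus W_1$. Then $b=(1-\chi)1+\chi b^0$ will do.
\end{proof}

\section{The orientation obstruction}

From now on $C$ and $\varPhi$ are as in the Extension Problem, and
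$E_q=C\cup M_{\le q}$. A \emph{solution over $E_q$} is a multiplicative connection
near $E_q$ that equals $\varPhi$ near $C$. Solutions that agree near $E_q$ are
identified. If $\G$ is source proper, then the saturation of a closed set is
closed, so that all the neighborhoods may be taken invariant.

\begin{npar}
In \cite{Tre15} one is given $\varPhi$ around the closure of an invariant open set
$U$, and one asks for an extension of $\varPhi|U$. This is our problem for
$C=\overline U$. Indeed, an extension of $\varPhi|U$ around $M_{\le q}$ agrees with
$\varPhi$ over $C\cap M_{\le q}$ by continuity. By Lemma~\ref{lem:conj} it can be
conjugated so as to agree with $\varPhi$ near this set, and then glued to
$\varPhi$.
\end{npar}

\begin{npar}\label{par:orient}
An \emph{orientation action over $E_q$} is a continuous action $w$ of $\G|E_q$ on
the orientation double cover of $M$, restricted to $E_q$, which is induced by
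$\lambda(\varPhi)$ over $C$ and by $\nu$ over $M_0$. Every solution induces one.
Together with $\nu$, such an action determines an action on the orientations of the
spaces $\La_x$. The latter is continuous over each $M_r$, and we also call it $w$.

Lemma~\ref{lem:lift}, applied to the step $(C,E_0)$ and the zero representation,
gives a solution $\varPsi_0$ over $E_0$. The bijections between the orientations of
$T_{sg}M$ and those of $T_{tg}M$ form an extension of $\G$ by $\Z/2$, which
$\varPsi_0$ splits near $E_0$. Two sections of a double cover agree on an open set.
So the germ of this splitting does not depend on $\varPsi_0$, and the orientation
actions over $E_q$ are the splittings that agree with it near $E_0$.
Lemma~\ref{lem:class} now provides a class
\[
 o_1\in H^2\bigl(\G,M;(\Z/2)_{E_q\smallsetminus E_0}\bigr),
\]
where the subscript indicates the set off which the coefficients are zero.
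\emph{Orientation actions over $E_q$ exist if and only if $o_1=0$, and they then
form a torsor under $H^1(\G,M;(\Z/2)_{E_q\smallsetminus E_0})$.}
\end{npar}

\begin{thm}\label{thm:one}
Let $\G$ be any proper Lie groupoid. Solutions over $E_0$ always exist. Solutions
over $E_1$ exist if and only if $o_1=0$ for $q=1$. More precisely, every
orientation action over $E_1$ is induced by a solution, and two solutions inducing
the same action are conjugate near $E_1$ by a small gauge transformation that
equals $1$ near $C$.
\end{thm}

\begin{proof}
We have already constructed $\varPsi_0$. Given $w$, consider the step $(E_0,E_1)$
and choose a metric on the line bundle $\La$ adapted to $\varPsi_0$. Let
$\alpha(g)$ be the unique isometry $\La_{sg}\to\La_{tg}$ that acts on orientations
as $w(g)$ does. Then $\alpha$ is a representation, and it agrees with
$\ell(\varPsi_0)$ near $E_0$. Lemma~\ref{lem:lift} gives a solution inducing $w$.

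The longitudinal effects of two such solutions coincide over $E_0$ and differ by
positive factors over $M_1$. So Lemma~\ref{lem:conj} applies, with $D=E_1$ and
$K=C$.
\end{proof}

\section{The Euler obstruction}

In this section and the next two we write
\[
 D=E_1,\qquad E=E_2,\qquad Z=E\smallsetminus D=M_2\smallsetminus C .
\]

\begin{npar}
Let $w$ be an orientation action over $E$. Let $\Z_w$ be the orientation local
system of the plane bundle $\La|Z$, with the action given by $w$. For any metric on
$\La|Z$ there is an exact sequence of $\G|Z$-modules
\[
 0\longrightarrow\Z_w\longrightarrow\so(\La)\xrightarrow{\ \exp\ }\SO(\La)
 \longrightarrow0,
\]
in which an orientation is sent to the infinitesimal rotation by a full positive
turn. By Lemma~\ref{lem:vanish} we obtain an exact sequence
\begin{equation}\label{eq:exp}
 0\to H^1(\G,M;\Z_w)\to H^1(\G,M;\so(\La))\xrightarrow{\exp}H^1(\G,M;\SO(\La))
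 \to H^2(\G,M;\Z_w)\to0
\end{equation}
and an isomorphism $H^2(\G,M;\SO(\La))\cong H^3(\G,M;\Z_w)$.

By Theorem~\ref{thm:one} there is a solution $\varPsi$ over $D$ that induces $w$.
Choose a metric $\gamma$ on $\La|Z$ adapted to $\varPsi$. Let $\hat\G_w$ consist of
the pairs $(g,a)$, where $g\in\G|Z$ and $a:\La_{sg}\to\La_{tg}$ is an isometry
acting on orientations as $w(g)$ does. This is an extension of $\G|Z$ by
$\SO(\La)$, and $\ell(\varPsi)$ splits it near $D$. Its class defines
\[
 o_2(w)\in H^3(\G,M;\Z_w).
\]
\end{npar}

\begin{thm}\label{thm:two}
Let $\G$ be any proper Lie groupoid. The class $o_2(w)$ does not depend on
$\varPsi$ or $\gamma$. It vanishes if and only if $w$ is induced by a solution over
$E_2$. Consequently $\varPhi$ extends around $C\cup M_{\le2}$ if and only if
$o_1=0$ for $q=2$ and $o_2(w)=0$ for at least one orientation action $w$.
\end{thm}

\begin{proof}
Let $(\varPsi',\gamma')$ be a second choice. By Theorem~\ref{thm:one} we have
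$\varPsi'=b\cdot\varPsi$ near $D$, with $b$ small and defined on all of $M$. Then
$f=\ell(b)$ is an orientation preserving automorphism of $\La|Z$. Write
$f^*\gamma'=\gamma(p\,\cdot,p\,\cdot)$ with $p$ symmetric and positive. Near $D$
both $\gamma$ and $f^*\gamma'$ are preserved by $\ell(\varPsi)$, so there $p$
commutes with $\ell(\varPsi)$. Thus $fp^{-1}$ is an orientation preserving isometry
from $\gamma$ to $\gamma'$ which intertwines $\ell(\varPsi)$ and $\ell(\varPsi')$
near $D$. Conjugation by it identifies the two extensions together with their
partial splittings, and it induces the identity on $\Z_w$. Hence the two classes
are equal.

If $o_2(w)=0$, then $\hat\G_w$ has a splitting that agrees with $\ell(\varPsi)$
near $D$. This splitting is a representation on $\La|Z$, and Lemma~\ref{lem:lift}
turns it into a solution inducing $w$. Conversely, let $\varXi$ be such a solution.
We may compute $o_2(w)$ with $\varPsi=\varXi$ and with a metric preserved by
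$\ell(\varXi)$ over all of $Z$. Then $\ell(\varXi)$ is a splitting, so $o_2(w)=0$.
\end{proof}

\begin{cor}\label{cor:regular}
For a proper regular groupoid of rank two the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\G$ has a multiplicative connection.
\item[\rm(ii)] $\La$ is the restriction to $M$ of a vector bundle over $B\G$.
\item[\rm(iii)] For some orientation action $w$, the twisted Euler class $e(\La)$
lies in the image of $H^2(\G;\Z_w)\to H^2(M;\Z_w)$.
\end{enumerate}
\end{cor}

\begin{proof}
A representation on $\La$ defines a vector bundle over $B\G$, so (i) implies (ii).
The orientation cover and the Euler class of a bundle over $B\G$ give (iii).

To get from (iii) to (i), we show that $o_2(w)$ is, up to sign, the image of
$e(\La)$ under the connecting map $H^2(M;\Z_w)\to H^3(\G,M;\Z_w)$. We use the
notation of \ref{par:class}. At each $x\in M$ choose a germ $e^x$ of a unit section
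of $\La$. The Godement cocycle $de$ represents the class of the circle bundle of
$\La$ in $H^1(M;\SO(\La))\cong H^2(M;\Z_w)$, which is $\pm e(\La)$. Let $a^g$ be
the germ of the section of $\hat\G_w$ that carries $e^{sg}$ to $e^{tg}$. Then
$\partial a=0$ and $da=-\delta de$. So the class of $\hat\G_w$ is represented by
$\delta de$, as required.
\end{proof}

\section{The space of solutions}

\begin{npar}\label{par:families}
Let $S$ be a manifold. The groupoid $\G\times S\tto M\times S$ is proper, with
orbits $O_x\times\{y\}$. A smooth family of connections on $\G$ parametrized by $S$
defines a connection on $\G\times S$ whose jets are the identity on $TS$.
Conversely, a connection on $\G\times S$ induces a family along the invariant
submanifolds $M\times\{y\}$. Both operations preserve unitality, non-degeneracy,
multiplicativity and the longitudinal effect. Our lemmas therefore apply to
families.

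The \emph{space $\mathscr E$ of solutions} over $E$ is specified by its
$S$-families. These are the germs along $E\times S$ of smooth families of
multiplicative connections that equal $\varPhi$ near $C\times S$. For a closed set
$S_0\subset S$, ``near $S_0$'' will mean near $E\times S_0$. A \emph{homotopy
relative to $S_0$} is an $(S\times\R)$-family that is independent of the last
parameter near $S_0\times\R$. Put $Q_k=\R^k\smallsetminus(0,1)^k$. We define
$\pi_k(\mathscr E,\varXi)$ as the set of homotopy classes, relative to $Q_k$, of
$\R^k$-families that equal $\varXi$ near $Q_k$. For $C=\emptyset$ and $E=M$ these
are the usual smooth homotopy groups of the space of multiplicative connections.

The other spaces below are understood in the same way. A map between two such
spaces is a \emph{weak homotopy equivalence}, that is, bijective on every $\pi_k$,
as soon as it has the following property.
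\begin{itemize}
\item[$(*)$] Every $S$-family in the target, with a given lift near $S_0$, is
homotopic relative to $S_0$ to a family that has a lift agreeing with the given one
near $S_0$.
\end{itemize}
Indeed, $(S,S_0)=(\R^k,Q_k)$ gives surjectivity and $(\R^{k+1},Q_{k+1})$ gives
injectivity.

The orientation action is locally constant in families. So $\mathscr E$ is the
disjoint union of the spaces $\mathscr E_w$ of solutions that induce $w$.
\end{npar}

\begin{thm}\label{thm:homotopy}
Let $\G$ be any proper Lie groupoid and let $\varXi\in\mathscr E_w$. Then
\[
 \pi_0(\mathscr E_w)\cong H^2(\G,M;\Z_w),\qquad
 \pi_1(\mathscr E_w,\varXi)\cong H^1(\G,M;\Z_w),\qquad
 \pi_k(\mathscr E_w,\varXi)=0\quad(k\ge2),
\]
where the first bijection sends the class of $\varXi$ to zero.
\end{thm}

\begin{proof}
Fix a metric $\gamma$ on $\La|Z$ preserved by $\ell(\varXi)$. Call a family in
$\mathscr E_w$ \emph{normal} if it equals $\varXi$ near $D\times S$ and its
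longitudinal effect preserves $\gamma$ over $Z\times S$. This effect then has the
form $c\,\ell(\varXi)$, where $c$ is a family of $\SO(\La)$-valued $1$-cocycles
that is trivial near $D\times S$. Let $\mathscr E'$ be the space of normal
solutions and $\mathscr C$ the space of such cocycles. We shall verify $(*)$ for
both maps in
\[
 \mathscr E_w\longleftarrow\mathscr E'\longrightarrow\mathscr C
\]
and then compute the homotopy groups of $\mathscr C$. Put
$D'=(D\times S)\cup(E\times S_0)$.

\emph{The first map.} Let $\varXi'$ be a family that is normal near $S_0$. Apply
Lemma~\ref{lem:conj} to $\varXi'$ and $\varXi$ along $D\times S$, with
$K=(C\times S)\cup(E\times S_0)$. Conjugating by the segment from $1$ to the
resulting $b$, we deform $\varXi'$ relative to $S_0$ until it equals $\varXi$ near
$D\times S$.

Now average $\gamma$ by means of $\ell(\varXi')$, and write the result as
$\gamma(p\,\cdot,p\,\cdot)$ with $p$ symmetric and positive. Then $p=\id$ near
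$D'$, and $p\,\ell(\varXi')\,p^{-1}$ preserves $\gamma$. By \ref{par:step}(a) there
is a field of jets $b$ along the units with $\ell(b)=p$ over $Z\times S$ and $b=1$
near $D'$. It is small over $E\times S$, hence near it. Conjugating once more by
the segment from $1$ to $b$, we make $\varXi'$ normal.

\emph{The second map.} Let $c$ be a family of cocycles with a normal lift near
$S_0$. This lift and $\varXi$ glue to a multiplicative connection near $D'$, whose
longitudinal effect is $c\,\ell(\varXi)$. Apply Lemma~\ref{lem:lift} to the step
$(D',E\times S)$. We obtain a normal lift of $c$ that agrees with the given one
near $S_0$.

\emph{The space $\mathscr C$.} Let $c_y$, $y\in\R^k$, be a family. There is a
unique smooth family of $\so(\La)$-valued cochains $v_y$ with $v_0=0$ and
$c_y=\exp(v_y)c_0$. The coboundary $\delta v_y$ takes values in $\Z_w$ and vanishes
for $y=0$, so it vanishes for all $y$. Moreover $v$ vanishes near $D\times\R^k$.
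For if $(g,y)$ is close enough to $(\G|D)\times\R^k$, then the whole segment from
$(g,0)$ to $(g,y)$ lies in a neighborhood on which $c$ is trivial.

It follows that $\pi_0(\mathscr C)$ is the cokernel of the map $\exp$ in
\eqref{eq:exp}. Suppose next that $c$ is trivial near $Q_k$, where $v$ is then
locally constant. If $k\ge2$, then $Q_k$ is connected, so $v$ vanishes near $Q_k$
and $\exp(\tau v)$ contracts $c$. If $k=1$, then $v_1$ lies in the kernel of
$\exp$. It is a homotopy invariant of $c$, and it is additive under concatenation.
When $v_1=0$ the loop contracts as before. Every element $u$ of the kernel occurs,
namely for the loop $\exp(\theta(y)u)$, where $\theta$ rises from $0$ to $1$ inside
$(0,1)$. Thus $\pi_1(\mathscr C)$ is the kernel of $\exp$, and \eqref{eq:exp}
finishes the proof.
\end{proof}

\section{The source connected case}

In this section the source fibers of $\G$ are connected.

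\begin{npar}\label{par:conn}
Let $\pi:\G^{(p)}\to M$ be the map to any one of the $p+1$ vertices. It is a
submersion, the strings of units form a section of it, and its fiber over $x$ is
diffeomorphic to $(\G^x)^p$. So \emph{a locally constant cochain that vanishes on
the strings of units is zero}. In particular $H^1(\G,M;A)=0$ for every discrete
$A$.
\end{npar}

\begin{lem}\label{lem:w}
There is at most one orientation action over $E_q$. It exists if and only if
$t^*\La$ is orientable over $\G^x$ for every $x\in E_q\smallsetminus C$. In
particular it always exists for $q=1$.
\end{lem}

\begin{proof}
The normal representation trivializes $t^*(TM/\La)$ over $\G^x$. So the condition
says that $t^*TM$ is orientable over $\G^x$. This also holds for $x\in C$, thanks
to $\varPhi$. An orientation action can only be given by continuing an orientation
from $1_x$ along $\G^x$. Conversely, when the condition holds this rule is well
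defined. It is continuous by Lemma~\ref{lem:paths}. By connectedness it is
multiplicative and has the prescribed values over $E_0$. For the last assertion,
note that manifolds of dimension at most one are orientable.
\end{proof}

Fix a metric on $\La|Z$.

\begin{lem}\label{lem:log}
Let $f(z)\in\SO(\La_{\pi z})$ depend smoothly on $z\in\G^{(p)}|Z$. Suppose that $f$
is trivial on the units and near $D$, and null-homotopic on each fiber of $\pi$.
Then $f=\exp u$ for a unique smooth $u$ that vanishes on the units, and $u$
vanishes near $D$.
\end{lem}

\begin{proof}
On each fiber of $\pi$ there is a unique such $u$. Its value at $z$ is found by
lifting $f$ along a path in the fiber from the unit to $z$. By
Lemma~\ref{lem:paths} these paths can locally be chosen to depend continuously on
$z$. Hence $u$ is continuous, and so smooth. If $z$ is close enough to a point of
$\G^{(p)}|D$, its path stays in a neighborhood on which $f$ is trivial, and then
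$u(z)=0$.
\end{proof}

\begin{lem}\label{lem:straight}
Let $a_g:\La_{sg}\to\La_{tg}$, $g\in\G|Z$, be a smooth family of isometries that is
the identity on the units and is multiplicative near $D$. Then there is an
$\so(\La)$-valued $1$-cochain $v$, vanishing on the units and near $D$, such that
$\exp(v)a$ is a representation.
\end{lem}

\begin{proof}
By \ref{par:conn}, the defect $c(g,h)=a_ga_ha_{gh}^{-1}$ has determinant one. So
conjugation by $a$ makes $\G|Z$ act on $\SO(\La)$ and $\so(\La)$, and $c$ is a
$2$-cocycle. The fiber over $x$ of the map to the middle vertex is
$\G^x\times\G_x$. On it, the circle valued function
\[
 a_g^{-1}c(g,h)a_g=a_ha_{gh}^{-1}a_g\in\SO(\La_x)
\]
is trivial when $g=1_x$ and when $h=1_x$. The fundamental group of the fiber is
generated by those of its two factors, so this function is null-homotopic.

By Lemma~\ref{lem:log} we have $c=\exp u$, where $u$ vanishes on the units and near
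$D$. The cochain $\delta u$ takes values in $\ker\exp$ and vanishes on the units,
so $\delta u=0$ by \ref{par:conn}. Lemma~\ref{lem:vanish} gives $u=-\delta v$ with
$v$ vanishing near $D$. Then $v(1_x)=-u(1_x,1_x)=0$, and the defect of $\exp(v)a$
is $\exp(\delta v)\,c=1$.
\end{proof}

Let $\mathscr N\supset\mathscr E$ be the space of germs along $E$ of unital
non-degenerate connections that equal $\varPhi$ near $C$.

\begin{thm}\label{thm:hprinciple}
Let $\G$ be proper and source connected.
\begin{enumerate}
\item[\rm(a)] $\varPhi$ always extends to a multiplicative connection around
$C\cup M_{\le1}$.
\item[\rm(b)] $\varPhi$ extends to a multiplicative connection around
$C\cup M_{\le2}$ if and only if it extends to a non-degenerate one.
\item[\rm(c)] The inclusion $\mathscr E\to\mathscr N$ is a weak homotopy
equivalence, and the components of $\mathscr E$ are weakly contractible.
\end{enumerate}
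\end{thm}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:w} and Theorem~\ref{thm:one}. The second
assertion of (c) follows from Theorem~\ref{thm:homotopy} and \ref{par:conn}.

A non-degenerate connection $\eta$ is made unital by replacing $\eta_g$ with
$\eta_{1_{tg}}^{-1}\eta_g$, and this changes nothing where it was already unital.
So (b) is a consequence of the following claim: \emph{every $\eta\in\mathscr N$ is
homotopic in $\mathscr N$ to a solution.} Applied to $\G\times S$, with
$(C\times S)\cup(E\times S_0)$ in place of $C$, the claim also gives $(*)$ for
$\mathscr E\to\mathscr N$, and hence the rest of (c).

To prove the claim, take a solution $\varPsi$ over $D$. By connectedness, $\eta$
and $\varPsi$ act in the same way on orientations over $D$. So for $g\in\G|D$ the
map $\ell(\eta_g)$ is a positive multiple of $\ell(\varPsi_g)$. The segment from
$\eta_g$ to $\varPsi_g$ therefore consists of invertible jets over $D$, and hence
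near $D$. Moving along these segments with a cutoff function, we may assume that
$\eta=\varPsi$ near $D$.

Choose a metric on $\La|Z$ adapted to $\varPsi$, and write the polar decomposition
$\ell(\eta_g)=p_ga_g$ over $Z$, with $p_g$ positive and $a_g$ an isometry. Near $D$
we have $p=\id$ and $a=\ell(\varPsi)$. Let $v$ be given by
Lemma~\ref{lem:straight}, and put
\[
 \alpha_\tau=p^{1-\tau}\exp(\tau v)\,a .
\]
This is a path of isomorphisms $s^*\La\to t^*\La$, constant near $D$, from
$\ell(\eta)$ to a representation $\alpha_1$. By Lemma~\ref{lem:lift} there is a
solution $\varXi$ with $\varXi=\varPsi$ near $D$ and $\ell(\varXi)=\alpha_1$.

By \ref{par:step}(a) there is a smooth family $\beta_\tau$, vanishing near
$D\times\R$, such that
\[
 \eta_\tau=(1-\tau)\eta+\tau\varXi+\beta_\tau
\]
has longitudinal effect $\alpha_\tau$ over $Z$. After subtracting
$(1-\tau)\beta_0+\tau\beta_1$ we may assume that $\beta_0=\beta_1=0$. The family
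$\eta_\tau$ equals $\varPsi$ near $D\times\R$. It is non-degenerate over
$E\times\R$, hence near it. Once made unital as above, it is a homotopy in
$\mathscr N$ from $\eta$ to $\varXi$.
\end{proof}

\begin{cor}\label{cor:simple}
Let $\G$ be proper and source connected.
\begin{enumerate}
\item[\rm(a)] If $\G$ is regular of rank two, it has a multiplicative connection if
and only if the vector bundles $s^*\La$ and $t^*\La$ are isomorphic.
\item[\rm(b)] If $\dim M\le3$, then $\G$ has a multiplicative connection if and
only if it has a non-degenerate one.
\end{enumerate}
\end{cor}

\begin{proof}
By \ref{par:step}(a), any isomorphism $s^*\La\to t^*\La$ is the longitudinal effect
of a connection. This gives (a).

In (b) the three-dimensional orbits are open and closed, so by the theorem we need
only treat the case where $M$ is such an orbit. By \ref{par:conn} a unital
non-degenerate connection makes $\G$ act on the orientation line bundle $L$ of $M$.
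Wu's relation $w_2=w_1^2$ holds on every three-manifold (embed compact pieces in
their doubles). It shows that $TM\otimes L$ has $w_1=w_2=0$, so that this bundle is
trivial. Hence $TM\cong L^{\oplus3}$ carries a representation, and
Lemma~\ref{lem:lift} applies.
\end{proof}

\subsection*{Compact source fibers}

Suppose now that $\G$ is also source proper. For $x\in Z$ let $F_x$ be the set of
homotopy classes of those trivializations $\G^x\times\La_x\to t^*\La|\G^x$ which
are the identity at $1_x$. Since $\GL_+(2,\R)\simeq\T$, this set is either empty or
a torsor under $H^1(\G^x;\Z)$. By Ehresmann's theorem $s$ is a fiber bundle, so the
$F_x$ form a covering space $F\to Z$, possibly with some empty fibers.

A solution over $E$ defines a section of $F$ through its longitudinal effect. A
solution $\varPsi$ over $D$ likewise defines a section $\phi$ near $D$. By
Lemma~\ref{lem:w} and Theorem~\ref{thm:one}, such a $\varPsi$ exists and the germ
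of $\phi$ does not depend on it.

\begin{thm}\label{thm:cover}
Let $\G$ be source proper and source connected. Then the homotopy classes of
solutions over $E_2$ correspond bijectively to the continuous sections of $F\to Z$
that agree with $\phi$ near $D$.
\end{thm}

\begin{proof}
Homotopic solutions clearly give the same section. Let a section $\varphi$ be
given, and choose a metric adapted to $\varPsi$. Cover $Z$ by open sets $W_i$ such
that over $s^{-1}(W_i)$ there is a smooth family of isometries $a^i$ which is the
identity on the units and represents $\varphi$. We may take $a^0=\ell(\varPsi)$,
with $W_0$ the trace on $Z$ of an invariant neighborhood of $D$, and we may assume
that the other $W_i$ miss a smaller such neighborhood.

As in Lemma~\ref{lem:log}, on overlaps we have $a^i=a^j\exp v^{ij}$ for a unique
$v^{ij}$ vanishing on the units. By uniqueness $v^{ik}=v^{ij}+v^{jk}$. For a
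partition of unity $\chi_i$ subordinate to the cover, the formula
\[
 a_g=a^j_g\exp\sum_i\chi_i(sg)\,v^{ij}(g)
\]
is therefore independent of $j$. It defines a family $a$ that represents $\varphi$
and satisfies the hypotheses of Lemma~\ref{lem:straight}. That lemma and
Lemma~\ref{lem:lift} give a solution with section $\varphi$.

Now let $\varXi$ and $\varXi'$ have the same section. They induce the same $w$ by
Lemma~\ref{lem:w}. By the proof of Theorem~\ref{thm:homotopy} we may assume that
$\varXi'$ is normal with respect to $\varXi$, with cocycle $c$. Then
$\ell(\varXi)^{-1}\ell(\varXi')$ is null-homotopic on each source fiber.
Lemma~\ref{lem:log} gives $c=\exp v$, with $v$ vanishing on the units and near $D$,
and $\delta v=0$ by \ref{par:conn}. So $c$ is trivial in $\pi_0(\mathscr C)$, and
$\varXi'$ is homotopic to $\varXi$.
\end{proof}

\begin{cor}\label{cor:old}
Let $\G$ be source proper and source connected.
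\begin{enumerate}
\item[\rm(a)] Suppose that $H^1(\G^x;\Z)=0$ for all $x\in Z$. Then solutions over
$E_2$ exist if and only if $TO_x$ pulls back to a trivial bundle on $\G^x$ for
every $x\in Z$. In that case $\mathscr E$ is weakly contractible.
\item[\rm(b)] If every component of $Z$ has a limit point in $D$, then $\mathscr E$
is empty or weakly contractible.
\end{enumerate}
\end{cor}

\begin{proof}
In (a) each $F_x$ has at most one point. In (b) a section of $F$ is determined by
its germ near $D$. Apply Theorems~\ref{thm:cover} and~\ref{thm:hprinciple}(c).
\end{proof}

Part (a) covers the case of finite fundamental groups treated in
\cite[Theorem~6.2 and Corollary~6.4]{Tre15}, with one condition in place of four.
Part (b) corresponds to \cite[Theorem~6.5]{Tre15}.

\section{Examples}

We first show that the obstructions absent from \cite{Tre15} do occur.

\begin{exmp}\label{ex:torus}
Let $\varSigma$, $\alpha_n$ and $\kappa$ be as in the introduction. Each $\alpha_n$
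comes from a multiplicative connection by Lemma~\ref{lem:lift}. The source fibers
of $\varSigma$ are diffeomorphic to $\SO(3)\times\T$, so $F_x\cong\Z$, with the
$\alpha_n$ as representatives. For the mapping torus of $\kappa$ the monodromy of
$F$ is a shift by one, and $F$ has no section. So there is no multiplicative
connection, although there is one around each orbit.

Here is a singular variant. The groupoid $(\SO(3)\ltimes\R^3)\times\T$ restricts to
$\varSigma\times(0,\infty)$ away from the origin, and the connection given by the
action has longitudinal effect $\alpha_0$ there. Glue two copies by
$(\sigma,r)\mapsto(\kappa\sigma,1/r)$. The result is a compact source connected
groupoid over $S^3$ with two fixed points. The section $\phi$ is given by
$\alpha_0$ near one of them and by $\alpha_{\pm1}$ near the other. Again there is
no multiplicative connection, so the empty case of Corollary~\ref{cor:old}(b)
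occurs.
\end{exmp}

\begin{exmp}
Without source properness the obstruction cannot be read off the individual orbits,
even locally on the orbit space. Let $n\in S^2$, and let $M$ be $S^2\times\R$ with
the half-lines $\{n\}\times(-\infty,0]$ and $\{-n\}\times[0,\infty)$ removed. The
groupoid $M\times_\R M$ is proper and source connected, and its orbits are planes
and an annulus, all parallelizable. A representation on $\La$ over an invariant
neighborhood of the annulus would make $\La$ the pullback of a bundle on an
interval. But each such neighborhood contains the graph of
$p\mapsto\epsilon\langle p,n\rangle$ for small $\epsilon>0$, and on this sphere
$\La$ has Euler number two.
\end{exmp}

\begin{exmp}
Theorem~\ref{thm:hprinciple} needs source connectedness. Let $M$ be the total space
of the M\"obius line bundle $L$ over $S^1$. Compose its projection with the
connected double cover $S^1\to S^1$, and let $\G=M\times_{S^1}M$ be the groupoid of
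the resulting submersion. As $L$ is isomorphic to its pullback under the deck
transformation, $s^*\La\cong t^*\La$. However, $\La$ is not pulled back from the
lower circle, so it carries no representation. Here $o_1\ne0$.
\end{exmp}

Finally we show that the restriction on the dimension of the orbits cannot be
weakened.

\begin{thm}\label{thm:sharp}
Let $q\ge3$.
\begin{enumerate}
\item[\rm(a)] There is a compact, source connected, regular groupoid of rank $q$,
over a manifold of dimension $q+1$, which has non-degenerate connections but no
multiplicative connection.
\item[\rm(b)] There is a proper regular groupoid of rank $q$ which has no
multiplicative connection, although $\La$ extends to a vector bundle over $B\G$.
\item[\rm(c)] On some source proper regular groupoid of rank three with simply
connected source fibers, there are $C$ and $\varPhi$ such that $\varPhi$ has
non-degenerate global extensions but no multiplicative one.
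\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $O=\T\times S^2\times\T^{q-3}$, and write $z_x$ for the first coordinate of
$x\in O$. Let $R(z)\in\SO(3)\subset\SO(q)$ be the rotation by $z\in\T$ about the
axis through $n\in S^2$. Put $f(z,p,u)=(z,R(z)p,u)$. Let $O\times\T^2\times O$ be
the product of the pair groupoid of $O$ with the group $\T^2$, and let $\G$ be the
mapping torus of its automorphism
\[
 \kappa(y,g_1,g_2,x)=\bigl(f(y),\ z_y\,g_1g_2^2\,z_x^{-1},\ g_1^2g_2^5,\ f(x)\bigr).
\]

Trivialize $TO$ by including $T_pS^2$ in $\R^3$ and sending the unit vector along
the first factor to $p$. In this trivialization $df_x$ is $R(z_x)$ composed with a
shear, so it is homotopic to $R(z_x)$. Consider the isomorphism
$s^*TO\to t^*TO$ given by $R(g_1)$. Its pullback under $\kappa$ is homotopic to
\[
 R(z_y)^{-1}R(z_yg_1g_2^2z_x^{-1})R(z_x)=R(g_1)R(g_2^2).
\]
The loop $g_2\mapsto R(g_2^2)$ is contractible in $\SO(3)$, so this is homotopic to
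$R(g_1)$ again. Such a homotopy defines an isomorphism $s^*\La\cong t^*\La$ over
$\G$. By \ref{par:step}(a), $\G$ has a non-degenerate connection.

Suppose that $\G$ had a representation on $\La$. Its weights on the isotropy tori
would be locally constant. They would thus form a finite set of characters
invariant under the monodromy
$\bigl(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\bigr)$. This matrix is
hyperbolic, so all the weights would be zero. The representation would then descend
to $M\times_{S^1}M$, so that $\La$ would be pulled back from the circle and
$w_2(\La)=0$. But $f$ fixes the circle $\T\times\{n\}\times\{1\}$ pointwise, with
differential $R(z)$. Over the torus which this circle sweeps out in $M$, the bundle
$\La$ is therefore the sum of a trivial bundle and a plane bundle of Euler number
$\pm1$. Hence $w_2(\La)\ne0$, a contradiction.

(b) By a theorem of Sullivan \cite[Chapter~5]{Sul}, for every odd $k$ there is a
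self-map $\psi^k$ of $B\SU(2)$ that multiplies $H^4$ by $k^2$. Let $\xi$ be the
pullback under $\psi^k$ of the bundle associated with $\Ad\oplus\R^{q-3}$. Let $V$
be the restriction of $\xi$ to $S^4\subset\mathbb HP^\infty=B\SU(2)$, and
$Q\to S^4$ that of the universal principal bundle. Then $p_1(V)=\pm4k^2$. Up to
equivalence $\SU(2)$ has only finitely many representations $\sigma$ on $\R^q$. So
for large $k$ the bundle $V$ is not isomorphic to any $Q\times_\sigma\R^q$.

Identify $S^4\times(0,\infty)$ with $\R^5\smallsetminus\{0\}$, and consider the
surjective submersion
\[
 M=\bigl(V\times(0,\infty)\bigr)\sqcup(\R^q\times\R^5)\longrightarrow\R^5 .
\]
Let $P\to M$ be the principal $\SU(2)$-bundle which is pulled back from $Q$ on the
first piece and trivial on the second. The groupoid
$\G=(P\times_{\R^5}P)/\SU(2)$ is proper and regular of rank $q$. It is Morita
equivalent, through $P$, to the group bundle $\SU(2)\times\R^5$. So
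$B\G\simeq B\SU(2)$, the inclusion of $M$ classifies $P$, and $\xi$ restricts to
$\La$. On the other hand, every representation of $\SU(2)\times\R^5$ is a product,
because $\R^5$ is contractible. A representation of $\G$ on $\La$ would therefore
give $V\cong Q\times_\sigma\R^q$ for some $\sigma$.

(c) Let $\G$ be the product of the pair groupoid of $S^3$, the group $\SU(2)$ and
the manifold $\R^4$. Let $C$ be defined by $|y|\ge1$, $y\in\R^4$, and fix a
parallelism of $S^3$. The map $h\mapsto h\Ad(\cdot)h^{-1}$ sends $\SO(3)$ into the
space of based maps $\SU(2)\to\SO(3)$. On third homotopy groups it induces a
homomorphism from $\Z$ to the finite group $\pi_6(\SO(3))$. Choose a smooth
essential map $h:S^3\to\SO(3)$ in the kernel.

For $y\ne0$ the homomorphisms $\sigma_y=h(y/|y|)\Ad(\cdot)h(y/|y|)^{-1}$ define a
representation on $\La$. By Lemma~\ref{lem:lift} it comes from a multiplicative
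connection $\varPhi$. By the choice of $h$, the germ of the family $\sigma_y$ along
$C$ extends over $\R^4$ as a smooth family of maps $\SU(2)\to\SO(3)$. So $\varPhi$
has a non-degenerate extension, by \ref{par:step}(a). A multiplicative extension,
restricted to the isotropy groups over one point of $S^3$, would extend $\sigma_y$
through homomorphisms $\SU(2)\to\GL(3,\R)$. These would all be equivalent to $\Ad$.
By Schur's lemma they would define a map $\R^4\to\GL(3,\R)/\R^\times\simeq\SO(3)$
extending $h$, which is impossible.
\end{proof}

By (a) with $q=3$, the bound on $\dim M$ in Corollary~\ref{cor:simple}(b) is
optimal as well.

\appendix
\section{Technical complements}

The first lemma is a variant of a remark on full neighborhoods in \cite{dHF}.

\begin{lem}\label{lem:full}
Let $D\subset M$ be closed and invariant. Every open set $W\subset\G^{(p)}$ that
contains $\G^{(p)}|D$ contains $\G^{(p)}|U$ for some open $U\supset D$.
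\end{lem}

\begin{proof}
Exhaust $M$ by compact sets $K_n$, with $K_0=\emptyset$ and
$K_{n-1}\subset\operatorname{int}K_n$. Let $B_n$ be the set of vertices of the
strings in $(\G^{(p)}|K_n)\smallsetminus W$. It is compact by properness, and it
misses $D$ by invariance. The locally finite union
$B=\bigcup_n(B_n\smallsetminus\operatorname{int}K_{n-1})$ is closed. Given a string
outside $W$, take the least $n$ such that $K_n$ contains its vertices. One of them
lies outside $K_{n-1}$, hence in $B$. So $U=M\smallsetminus B$ will do.
\end{proof}

\begin{npar}\label{par:class}
\emph{Proof of Lemma~\ref{lem:class}.} Let $\mathcal P$ be the sheaf on $\G$ whose
sections over an open set $W$ are the sections of $\hat\G$ over $W\cap\G|Y$ that
coincide with $\sigma$ around $W\cap\G|D$. It is a torsor under $\mathcal A_1$.
Choose a germ $a^g\in\mathcal P_g$ for every $g\in\G$, with no continuity required.
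The germs
\[
 \partial a(g,h)=a^ga^h(a^{gh})^{-1}
\]
form an element $\partial a\in\mathcal G^0\mathcal A_2(\G^{(2)})$, and
$\delta\partial a=0$ by associativity.

Locally $a=ca'$, where $a'$ is a true section of $\mathcal P$ and $c$ is a section
of $\mathcal G^0\mathcal A_1$. The elements $dc$ do not depend on $a'$, and they
define $da\in\mathcal G^1\mathcal A_1(\G)$ with $dda=0$. Since locally
$\partial a=\partial a'+\delta c$, we have $d\partial a=\delta da$. Hence
$\partial a-da$ is a cocycle for the total differential $\delta+(-1)^pd$.

Replacing $a$ by $ca$, with $c\in\mathcal G^0\mathcal A_1(\G)$, adds to this
cocycle the total coboundary $\delta c-dc$. Every cochain of total degree one in
the subcomplex $p\ge1$ is such a $c$. So the class of $\partial a-da$ is well
defined, and it vanishes if and only if some choice of $a$ has $da=0$ and
$\partial a=0$. Such a choice is precisely a splitting that agrees with $\sigma$
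near $D$. Two such splittings differ by an arbitrary $1$-cocycle vanishing near
$D$. Naturality is clear from the construction.\qed
\end{npar}

\begin{lem}\label{lem:paths}
Let $\pi:X\to M$ be a submersion with connected fibers and a continuous section
$e$. Then around every point of $X$ one can choose, continuously in $z$, a path
from $e(\pi z)$ to $z$ inside the fiber of $z$.
\end{lem}

\begin{proof}
Call a point good if this is possible around it. Use product charts for $\pi$ with
convex fibers, and move along straight segments. This shows that the points of
$e(M)$ are good, and that if one point in a fiber of a chart is good then all of
them are. So the good points form a non-empty open and closed subset of every fiber
of $\pi$.
\end{proof}

\end{document}
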